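\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage{hyperref}

\newtheorem{theoremABC}{Theorem}
\renewcommand{\thetheoremABC}{\Alph{theoremABC}}
\newtheorem{corABC}[theoremABC]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\theoremstyle{plain}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{lemma}[defi]{Lemma}
\numberwithin{equation}{section}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\kund}{\underline{k}}
\newcommand{\lund}{\underline{l}}
\newcommand{\Ver}{\mathrm{Vert}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\Cyl}{\operatorname{Cyl}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\In}{\mathrm{in}}
\newcommand{\Out}{\mathrm{out}}
\newcommand{\Cell}{C^{\mathrm{cell}}}
\newcommand{\Read}{\mathrm{Read}}
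\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\LieMon}{\mathcal{L}ie\mathcal{M}on}
\newcommand{\TopMon}{\mathcal{T}op\mathcal{M}on}
\newcommand{\Mon}{\mathcal{M}on_\infty}
\newcommand{\MorseMon}{\mathcal{M}orse\mathcal{M}on_\infty}
\newcommand{\Man}{\mathcal{M}an}
\newcommand{\fBialg}{f\text{-}\mathcal{B}ialg}
\newcommand{\fCoalg}{f\text{-}\mathcal{C}oalg}

\title{The Morse $\infty$-functor is the singular chain functor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By counting flowgraphs, Cazassus made the Morse complex an $\infty$-functor from compact Lie monoids to $f$-bialgebras. We prove that, over any commutative ring and for any choice of perturbations, this $\infty$-functor is equivalent to singular chains with the Pontryagin product and the Alexander--Whitney coproduct. The equivalence is a zigzag of two chain maps which commute exactly with all operations and all higher homotopies. We then extend the functor to all manifolds with an $A_\infty$-product, compact or not, and to all $A_\infty$-maps. We also show that it has no strict model of finite rank, and that it turns free quotients into derived tensor products.
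\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The $f$-bialgebras of Cazassus, Hock and Mazuir \cite{CHM} are bialgebras up to homotopy, with operations indexed by pairs of forests. Let $\LieMon$ be the category of closed manifolds with a smooth associative product, and smooth homomorphisms. Here and below, monoids need not have a unit, and the components of a manifold may have different dimensions. The main theorem of \cite{Caz} states that, after a coherent choice of perturbations, counts of flowgraphs define an $\infty$-functor
\[
CM_*\colon \LieMon\to\fBialg
\]
whose value on a monoid is its Morse complex.

That theorem does not say which $f$-bialgebras and which higher homotopies one obtains. It is also restricted to compact monoids and to strict homomorphisms. We identify the functor and remove both restrictions.

Fix a commutative ring $R$ of coefficients. The normalized singular chains $C_*(G)$ of a topological monoid form a $dg$ bialgebra, hence an $f$-bialgebra whose higher operations vanish. This is an ordinary functor of $G$.

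\begin{theoremABC}\label{th:A}
Fix any coherent choice of perturbations.
\begin{enumerate}
\item There are chain complexes $Z(G)$, for $G\in\LieMon$, carrying operations with the same indices and relations as those of $CM_*$, and chain homotopy equivalences
\[
CM_*(G)\longrightarrow Z(G)\longleftarrow C_*(G)
\]
which commute strictly with all the operations, including those attached to strings of composable homomorphisms.
\item The $\infty$-functors $CM_*, C_*\colon\LieMon\to\fBialg$ are equivalent.
\end{enumerate}
\end{theoremABC}

The operations and relations in question are listed in Section~\ref{ssec:f}. We deduce (2) from (1). Since the maps in (1) are strict, that statement involves no notion of homotopy between natural transformations.

\begin{defi}
Let $\Mon$ be the $\infty$-category obtained from the category $\TopMon$ of topological monoids by inverting weak homotopy equivalences. A \emph{Morse monoid} $(X,G)$ consists of:
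\begin{itemize}
\item a manifold $X$, not necessarily compact, with Morse data (Section~\ref{ssec:Morse});
\item a topological monoid $G$ and a weak homotopy equivalence $X\to G$.
\end{itemize}
These form an $\infty$-category $\MorseMon$, in which the space of morphisms from $(X,G)$ to $(X',G')$ is that from $G$ to $G'$ in $\Mon$.
\end{defi}

By \cite{BV}, $\Mon$ describes $A_\infty$-spaces and $A_\infty$-maps. So every Lie group, and every manifold with an $A_\infty$-product, underlies a Morse monoid. Every pointed map $BG\to BG'$ between classifying spaces of Lie groups gives a morphism. A coherent choice of perturbations includes Morse data on each compact Lie monoid, so it gives an inclusion $\LieMon\subset\MorseMon$.

\begin{theoremABC}\label{th:B}
There is an $\infty$-functor
\[
CM_*\colon\MorseMon\to\fBialg
\]
which sends $(X,G)$ to an $f$-bialgebra structure on the Morse complex of $X$, and a morphism to a lift of its pushforward, up to chain homotopy. It is equivalent to $(X,G)\mapsto C_*(G)$. For any coherent choice of perturbations, it can be chosen so that its restriction to $\LieMon$ is equal to the $\infty$-functor of \cite{Caz}.
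\end{theoremABC}

The two theorems fit in a diagram which commutes up to equivalence:
\begin{center}
\begin{tikzcd}
\LieMon \ar[r,hook]\ar[d] & \MorseMon \ar[r,"CM_*"]\ar[d] & \fBialg .\\
\TopMon \ar[r] & \Mon \ar[ur,"C_*"'] &
\end{tikzcd}
\end{center}
The existence statement in Theorem~\ref{th:B} uses no transversality or gluing theorem for flowgraphs. On the other hand, outside $\LieMon$ the operations are built by homotopy theory, and we do not claim that they count flowgraphs.

\begin{corABC}\label{cor:Man}
Up to equivalence, $CM_*$ does not depend on the Morse data or on the perturbations. The $\infty$-functor $CM_*\colon\Man\to\fCoalg$ of \cite{Caz}, from closed manifolds to $A_\infty$-coalgebras, is equivalent to singular chains.
\end{corABC}

Theorem~\ref{th:A} makes the Morse functor strict, using complexes of infinite rank. The infinite rank cannot be avoided.

\begin{corABC}\label{cor:finite}
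Let $R=\zz$. No ordinary functor from compact connected Lie groups to complexes of finitely generated free abelian groups is equivalent to $CM_*$, even as an $\infty$-functor to chain complexes.
\end{corABC}

Finally, let $G_0,G_1,G_2$ be compact Lie groups. For $i<j$, let $X_{ij}$ be a closed manifold with commuting actions of $G_i$ on the left and $G_j$ on the right. Let $X_{01}\times X_{12}\to X_{02}$ be smooth, $G_1$-balanced and $(G_0,G_2)$-equivariant.

\begin{corABC}\label{cor:comp}
Counts of flowgraphs define a morphism of $A_\infty$-bimodules over $CM_*(G_0)$ and $CM_*(G_2)$, defined on the two-sided bar complex,
\[
B\bigl(CM_*(X_{01}),CM_*(G_1),CM_*(X_{12})\bigr)\to CM_*(X_{02}).
\]
In homology, it is the map $H_*^{G_1}(X_{01}\times X_{12})\to H_*(X_{02})$. In particular it is a quasi-isomorphism when $G_1$ acts freely on $X_{01}\times X_{12}$ with quotient $X_{02}$.
\end{corABC}

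\subsection{Related work}

The Morse $A_\infty$-structure refining the cup product is due to Fukaya \cite{Fuk}. For a single manifold, it was related to differential forms by Kontsevich and Soibelman \cite{KS}, and shown to be equivalent to simplicial cochains by Abouzaid \cite{Abo}. This is the closest earlier result to Theorem~\ref{th:A}: it corresponds to one object and to the coproduct alone. Mazuir \cite{Maz} constructs morphisms and higher morphisms between these structures, and Clivio and Riegel \cite{CR} extend the $A_\infty$-structure to $dg$ coefficients. The Morse $A_\infty$-structure refining the Pontryagin product appears in \cite{Caz0}. Functoriality without products is studied in \cite{AZ}, and Joyce \cite{Joy} discusses $\infty$-categories of $A_\infty$-algebras, including that of \cite{Caz}. We know of no earlier comparison with singular chains for the operations mixing product and coproduct, or for the whole $\infty$-functor.

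Our inductions follow the method of Boardman and Vogt \cite{BV}. The principle that homotopic structures are joined by a zigzag of strict maps is due, for props, to Fresse \cite{Fre}; see also \cite{JY}. We use the cell decomposition by unstable manifolds \cite{Lau,Qin}. We also use the classical geometric form of the Alexander--Whitney map, and the action of reparametrizations of an interval on geometric realizations (compare \cite{Dri}).

\subsection{Organization of the paper}

Section~\ref{sec:back} fixes conventions, and Section~\ref{sec:outline} sketches the argument. Section~\ref{sec:equiv} shows that strict zigzags give equivalences in $\fBialg$. Section~\ref{sec:systems} introduces systems of maps and proves a general comparison result for them. Section~\ref{sec:two} shows that flowgraphs and singular chains both come from such systems. The theorems and corollaries are proved in Section~\ref{sec:proofs}, and Section~\ref{sec:cat} comments on the categorification proposed in \cite{Caz}.

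\section{Some background}\label{sec:back}

Spaces are compactly generated and weak Hausdorff. Tensor products of maps and permutations of tensor factors follow the Koszul sign rule. We perform geometric constructions over $\zz$ and then tensor with $R$.

\subsection{Morse theory}\label{ssec:Morse}

\emph{Morse data} on $X$ consist of a proper Morse function, bounded below, and a complete pseudo-gradient with flow $\phi^t$. We require the latter to be the standard negative gradient in a Morse chart at each critical point, and its stable and unstable manifolds $S_x$, $U_y$ to be transverse. Powers of $X$ carry the product data.

The $U_x$ are the open cells of a CW complex $X^{\rm cw}$. The natural map $X^{\rm cw}\to X$ is a homotopy equivalence, and a homeomorphism if $X$ is closed. The cellular complex $\Cell_*(X^{\rm cw})$ is the Morse complex $CM_*(X)$. For these facts see \cite{Lau} and \cite[Thms.~9.1--9.3]{Qin}. We coorient $S_x$ by the orientation of $U_x$.

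For $X$ closed, consider the two flow-invariant filtrations
\[
X^{(k)}=\bigcup_{\ind x\le k}U_x\quad\subset\quad X^{[k]}=\bigcup_{\ind x\le k}S_x .
\]
The first is the filtration by skeleta. The inclusion follows from transversality.

\begin{lemma}\label{lem:Morse}
Let $X$ be closed.
\begin{enumerate}
\item $X^{[k]}$ is open. If $C\subset X^{[k]}$ is compact and $N$ is a neighborhood of $X^{(k)}$, then $\phi^t(C)\subset N$ for all large $t$.
\item The inclusion $X^{(k)}\subset X^{[k]}$ is a weak homotopy equivalence.
\item $H_k(X^{[k]},X^{[k-1]})=CM_k(X)$, and the coefficient of $y$ in a class is its intersection number with $S_y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Sequences of flow segments have subsequences converging to broken trajectories, along which indices strictly decrease \cite[Ch.~3]{AD}. So a limit of points of $S_y$ lies in $S_y$, or in some $S_x$ with $\ind x>\ind y$. Hence $X^{[k]}$ is open, and $S_y$ is closed in $X^{[\ind y]}$. If $p_n\to p\in C$, $t_n\to+\infty$ and $\phi^{t_n}(p_n)\to p'$, then $p\in S_x$ and $p'\in U_y$ with $\ind y\le\ind x\le k$. This proves (1).

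Since $X^{(k)}$ is a compact subcomplex, some neighborhood $N$ deforms into it, relative to $X^{(k)}$ and inside $X^{[k]}$. By (1), the flow pushes any map $(D^n,\partial D^n)\to(X^{[k]},X^{(k)})$ into $N$. This proves (2), and the first claim of (3). If $\ind y=k$, then $S_y$ avoids $X^{[k-1]}$ and meets $X^{(k)}$ only at $y$, transversely to $U_y$. Its Thom class therefore restricts to the cellular cochain dual to $y$.
\end{proof}

\subsection{Infinity categories}

We use weak Kan complexes and identify a category with its nerve. As in \cite{Caz}, the arrows of a simplex $\sigma=[\sigma_0,\dots,\sigma_m]$ go from $\sigma_m$ towards $\sigma_0$. Its faces are denoted $\partial_i\sigma$, and we put $\sigma_{\le i}=[\sigma_0,\dots,\sigma_i]$ and $\sigma_{\ge i}=[\sigma_i,\dots,\sigma_m]$. We choose a model of $\Mon$ which contains $\TopMon$ and has the same vertices. A simplex of $\MorseMon$ is a simplex of $\Mon$ with a Morse monoid chosen over each vertex.

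We need the following facts. For the first two see \cite[Sec.~3.5--3.6]{Cis}.
\begin{enumerate}
\item[(I1)] A natural transformation whose components are equivalences is an equivalence.
\item[(I2)] If $K'\subset K$ and $F\colon K\to\mathcal D$ is a map to an $\infty$-category, any map $K'\to\mathcal D$ equivalent to $F|_{K'}$ extends to a map equivalent to $F$.
\item[(I3)] Let $\Ccal_+$ be obtained from an $\infty$-category $\Ccal$ by forgetting the degeneracies and adding new ones freely. Then $\Ccal_+\to\Ccal$ is a localization \cite[Thm.~1.1]{Tan}. So two $\infty$-functors on $\Ccal$ which are equivalent on $\Ccal_+$ are equivalent.
\end{enumerate}
A \emph{semisimplicial} map is only required to commute with faces. A semisimplicial map out of $\Ccal$ is the same as a simplicial map out of $\Ccal_+$.

\subsection{$f$-bialgebras}\label{ssec:f}

We restate the definitions of \cite[Sec.~5.1]{Caz}. A multi-index $\kund=(k_1,\dots,k_a)$ of positive integers describes a forest of $a$ planar trees with $|\kund|=\sum k_i$ leaves. It is \emph{vertical} if all $k_i=1$. Its set of vertices is
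\[
\Ver(\kund)=\{1,\dots,|\kund|\}\setminus\{k_1,k_1+k_2,\dots,|\kund|\},
\]
where vertex $i$ is the one at which leaves $i$ and $i+1$ meet.

Let $K$ be a semisimplicial set. An \emph{index} is a triple $d=(\sigma,\kund,\lund)$, with $\sigma$ an $m$-simplex of $K$, $\kund=(k_1,\dots,k_a)$ and $\lund=(l_1,\dots,l_b)$. Its \emph{events} form the ordered set
\[
E(d)=\{1,\dots,m\}\sqcup\Ver(\kund)\sqcup\Ver(\lund).
\]
The first $m$ events are the \emph{grafting levels}. Put $e(d)=\#E(d)$, $\dim d=e(d)-1$ and $\partial_id=(\partial_i\sigma,\kund,\lund)$.

A \emph{splitting} $d=d^1\sharp d^0$ is a partition $E(d)=E^0\sqcup E^1$ in which the grafting levels of $E^0$ are $1,\dots,i$, for some $0\le i\le m$. It is \emph{proper} if both parts are nonempty. Its lower and upper \emph{floors} are $d^0=(\sigma_{\le i},\kund^0,\lund^0)$ and $d^1=(\sigma_{\ge i},\kund^1,\lund^1)$. Here $\kund^1$ has the leaves of $\kund$ and the vertices of $\kund$ lying in $E^1$, and $\kund^0$ is obtained from $\kund$ by collapsing each tree of $\kund^1$ to a leaf. The multi-indices $\lund^0,\lund^1$ are defined in the same way, with $0$ and $1$ exchanged. Thus $E(d^0)=E^0$ and $E(d^1)=E^1$. Writing $\sgn(E^0,E^1)$ for the sign of the shuffle, the sign $\rho$ of \cite[Sec.~4]{Caz} is given by
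\begin{equation}\label{eq:rho}
(-1)^\rho=(-1)^{\dim d^0}\sgn(E^0,E^1).
\end{equation}

Given complexes $A_v$ indexed by the vertices of $K$, let $A^\In_d$ be the tensor power of $A_{\sigma_m}$ indexed by a grid with $|\kund|$ rows and $b$ columns. Let $A^\Out_d$ be the tensor power of $A_{\sigma_0}$ indexed by a grid with $a$ rows and $|\lund|$ columns. We use the same notation for cartesian powers of spaces.

A semisimplicial map $K\to\fBialg$ consists of such complexes and of \emph{operations} $\varphi_d\colon A^\In_d\to A^\Out_d$ of degree $\dim d$. When $e(d)=0$, $\varphi_d$ is the tensor product differential. The operations satisfy
\begin{equation}\label{eq:R}\tag{R}
\sum_{i=1}^{m-1}(-1)^i\varphi_{\partial_id}+\sum_{d=d^1\sharp d^0}(-1)^\rho\varphi_{d^0}\varphi_{d^1}=0 .
\end{equation}
They also satisfy the following relations, and their mirror images in which the roles of $\kund$ and $\lund$ are exchanged.
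\begin{enumerate}
\item[(V)] Let $m=0$ and let $\lund$ be vertical. If exactly one $k_i$ is at least $2$, then $\varphi_d$ is $\varphi_{(\sigma,(k_i),\lund)}$ tensored with the identity of the other rows. If several are, $\varphi_d=0$.
\item[(D)] Let $m=0$, $\max l_q=2$, $a\ge2$ and $k_i=1$. Then $\varphi_d$ is the tensor product of the operation with $k_i$ deleted and of a map on the deleted row. That map is the identity in the columns with $l_q=1$, and the coproduct $\varphi_{(\sigma,(1),(2))}$ in the others.
\item[(W)] Let $m=1$ and let $\lund$ be vertical. Then $\varphi_d=\bigotimes_i\varphi_{(\sigma,(k_i),\lund)}$.
\end{enumerate}
Vertices of $\fBialg$ are \emph{$f$-bialgebras}, and edges are their morphisms.

The $\infty$-category $\fBialg$ lies in the $dg$ nerve of the following $dg$ category. A map of degree $p$ between $f$-bialgebras $(A,\alpha)$ and $(B,\beta)$ is a family of maps $\psi_d\colon A^\In_d\to B^\Out_d$ of degree $p+e(d)$, indexed by pairs $d=(\kund,\lund)$ without grafting level. Composition and differential are
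\begin{equation}\label{eq:comp}
(\chi\psi)_d=\sum_{d=d^1\sharp d^0}\sgn(E^0,E^1)(-1)^{p\,e(d^0)}\chi_{d^0}\psi_{d^1},
\qquad \partial\psi=\beta\psi-(-1)^p\psi\alpha .
\end{equation}
The simplices of $\fBialg$ are those of the $dg$ nerve whose edges satisfy (W). A degenerate edge carries an identity, and a degenerate simplex of higher dimension carries $0$.

\section{Informal outline}\label{sec:outline}

Give a height to each event of $d$. Following the perturbed flow along the resulting graph gives a map $G^\In_d\to G^\Out_d$. As the heights vary we get a family of maps, and $\varphi_d$ records its intersection numbers with stable manifolds. The relations of $\fBialg$ reflect identities between these maps: they compose when the events are far apart, and they are products for certain indices. We call such a structure a \emph{system}.

Systems are easier to deform than operations, since a product of homotopies is a homotopy. Scaling all vector fields to zero deforms the system of flowgraphs into the \emph{strict} system, made of products, diagonals and homomorphisms. We can also deform it into a system of cellular maps without changing any intersection number. Singular chains are the cellular chains of $|\Sing G|$, and their operations also come from a cellular system which deforms to the strict one.

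Now the mapping cylinder of $|\Sing G|\to G$ is a monoid. We extend the two deformations from its ends to the whole cylinder, and make the result cellular. The cellular complex of the cylinder is $Z(G)$. The two ends are invariant subcomplexes, which is why their inclusions commute strictly with everything.

\section{Equivalences in the target}\label{sec:equiv}

A chain map $i\colon A\to Z$ is an \emph{expansion} if it is injective and $Z=i(A)\oplus Q$ with $Q$ a contractible subcomplex. If the inclusion of a CW subcomplex is a homotopy equivalence, it induces an expansion on cellular chains, because the quotient is free, acyclic and bounded below.

A \emph{strict morphism} of $f$-bialgebras is a chain map whose tensor powers commute with all operations. It defines an edge of $\fBialg$, whose components vanish unless $\kund$ and $\lund$ are vertical.

\begin{lemma}\label{lem:inverse}
A strict morphism $i\colon(A,\alpha)\to(Z,\gamma)$ which is an expansion is an equivalence in $\fBialg$.
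\end{lemma}

\begin{proof}
We use the notation of \eqref{eq:comp}. Let $N_d$ be the complex of maps $Z^\In_d\to A^\Out_d$ vanishing on $A^\In_d$. It is acyclic, since $Z^\In_d/A^\In_d$ is contractible. We construct $r\colon Z\to A$ of degree $0$, satisfying (W), such that $\theta=\alpha r-r\gamma$ vanishes and $r_d\in N_d$ for $e(d)>0$.

For $e(d)=0$, let $r_d$ be the tensor power of the projection along $Q$. Suppose $r_d$ is constructed, with $\theta_d=0$, for $e(d)<e$. Set the other components to zero for the moment. Then $ri=\id$, so $\theta i=0$. Together with $\alpha\theta+\theta\gamma=0$, this shows that $\theta_d$ is a cycle of $N_d$ when $e(d)=e$. Changing $r_d$ changes $\theta_d$ by the differential of $r_d$, and changes no other component with at most $e$ events. So we can choose $r_d\in N_d$ with $\theta_d=0$.

We do this except when $\lund$ is vertical and $a\ge2$, or in the mirror case. In those cases we define $r_d\in N_d$ by (W). Divide $\kund$ into two consecutive parts, giving indices $d',d''$. Then (V), (W) and \eqref{eq:comp} give
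\[
\theta_d=\theta_{d'}\otimes r_{d''}+(-1)^{e(d')}r_{d'}\otimes\theta_{d''},
\]
since this identity holds for each of $\alpha r$ and $r\gamma$. Hence $\theta_d=0$ by induction on $a$. The mirror case is identical.

We have obtained an edge $r$ of $\fBialg$ with $ri=\id$. The map $ir-\id$ is a cycle in the complex of families $Z\to Z$ which vanish on all $A^\In_d$. This complex is complete for the filtration by $e(d)$, with acyclic graded pieces, so it is acyclic. A primitive of $ir-\id$ gives a $2$-simplex of $\fBialg$ with edges $i$, $r$ and $\id$.
\end{proof}

\begin{lemma}\label{lem:zigzag}
Let $F,F'\colon\Ccal\to\fBialg$ be $\infty$-functors, and $Z\colon\Ccal\to\fBialg$ a semisimplicial map. If there are expansions $F_v\to Z_v\leftarrow F'_v$ commuting with all the operations $\varphi_d$, then $F$ and $F'$ are equivalent.
\end{lemma}

\begin{proof}
Regard all three as simplicial maps on $\Ccal_+$, and call $i$ the expansions $F_v\to Z_v$. To a simplex $(\sigma,\tau)$ of $\Ccal_+\times\Delta^1$ assign $F_\sigma$ if $\tau$ is constant at the source, $Z_\sigma$ if it is constant at the target, and $iF_\sigma=Z_\sigma i$ otherwise. In the last case, the relation of the $dg$ nerve is $i$ composed with the relation for $F_\sigma$. Degeneracies are respected, and all edges satisfy (W). So this is a natural transformation $F\to Z$. It is an equivalence by Lemma~\ref{lem:inverse} and (I1). The same holds for $F'$, and (I3) concludes.
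\end{proof}

\section{Systems of maps}\label{sec:systems}

\subsection{Cellular families}

Let $X$ be a CW complex. A map $F\colon X\to Y$ to a CW complex is \emph{$j$-cellular} if $F(X^{(k)})\subset Y^{(k+j)}$ for all $k$. If $Y$ is a closed manifold with Morse data, $F$ is \emph{$j$-admissible} if $F(X^{(k)})\subset Y^{[k+j]}$ for all $k$. For both notions, $j$ is additive under cartesian products. For cellular maps it is also additive under composition.

Let $F\colon P\times X\to Y$ be a family of $j$-cellular maps which are $(j-1)$-cellular over $P'\subset P$. A class $c\in H_j(P,P')$ defines
\begin{equation}\label{eq:Fc}
F_c\colon\Cell_k(X)\to\Cell_{k+j}(Y),\qquad F_c(x)=F_*(c\times x)\in H_{k+j}(Y^{(k+j)},Y^{(k+j-1)}).
\end{equation}
This is invariant under homotopies through such families. Composites and products of families give composites and tensor products of maps. If the maps are $(j-2)$-cellular over $P''\subset P'$, the Leibniz rule for the cross product gives
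\begin{equation}\label{eq:Leibniz}
\partial F_c-(-1)^jF_c\,\partial=F_{\partial c},\qquad\partial c\in H_{j-1}(P',P'').
\end{equation}
By Lemma~\ref{lem:Morse}(3), formula \eqref{eq:Fc} makes sense for admissible families too, with $Y^{[\,\cdot\,]}$ in place of $Y^{(\cdot)}$. It is again homotopy invariant, and the two definitions agree on cellular families.

\begin{lemma}\label{lem:compress}
Let $(Q,\partial Q)$ be a finite CW pair of dimension at most $j$, or the product of such a pair with $\rr$. Let $(X,T)$ be a CW pair and $F\colon Q\times X\to Y$ a family. Suppose $F(p)$ is $j$-cellular for $p\in\partial Q$, and $F(p)|_T$ is $j$-cellular for all $p$. Then $F$ is homotopic, relative to $\partial Q\times X\cup Q\times T$, to a family of $j$-cellular maps. If all $F(p)$ are $j$-admissible, the homotopy can be taken through $j$-admissible maps.
\end{lemma}

\begin{proof}
Suppose the condition holds on $X^{(k-1)}$. Then $F$ maps
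\[
W=\partial Q\times X^{(k)}\cup Q\times(X^{(k-1)}\cup T^{(k)})
\]
into $Y^{(k+j)}$. The space $Q\times X^{(k)}$ deformation retracts, relative to $W$, onto $W$ with cells of dimension at most $k+j$ attached. The pair $(Y,Y^{(k+j)})$ is $(k+j)$-connected, so we can push $Q\times X^{(k)}$ into $Y^{(k+j)}$ relative to $W$. Extend this homotopy over the higher skeleta, one at a time, relative to $\partial Q\times X\cup Q\times T$. In the admissible case, use the pair $(Y^{[k+j]},Y^{(k+j)})$ and Lemma~\ref{lem:Morse}(2), and extend over $Q\times X^{(k')}$ with values in $Y^{[k'+j]}$. Each skeleton is moved only finitely many times, so the homotopies can be concatenated.
\end{proof}

\subsection{Heights and cuts}

Let $H_d\subset\rr^{E(d)}$ be the set of height functions $h$ whose values on the grafting levels satisfy $h_1\le\dots\le h_m$. The \emph{gaps} of $h$ are the differences between consecutive heights of events. For $e(d)\ge1$ and $\Lambda>0$, define:
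\begin{itemize}
\item $B_d$, the set of $h$ with a gap at least $\Lambda$, or with two equal grafting levels;
\item $Q_d$, the set of $h$ with all gaps at most $\Lambda$, and $\partial Q_d=Q_d\cap B_d$;
\item $P_d=\{h\in Q_d:\min h=0\}$, and $\partial P_d=P_d\cap B_d$.
\end{itemize}
Then $H_d=B_d\cup Q_d$, and translation identifies $(Q_d,\partial Q_d)$ with $\rr\times(P_d,\partial P_d)$. The order of $E(d)$ orients $H_d$, and we orient $P_d$ through this identification. This is the orientation of $J_d=H_d/\rr$ used in \cite{Caz}.

The space $P_d$ is a union of cubes $[0,\Lambda]^{\dim d}$, one for each possible ordering of the heights, with the gaps as coordinates. Let $[P_d]$ be the sum of these oriented cubes. Facets where a gap vanishes cancel in pairs, unless both events are grafting levels. Facets where a gap equals $\Lambda$ correspond to proper splittings. Hence
\begin{equation}\label{eq:bdry}
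\partial[P_d]=\sum_{i=1}^{m-1}(-1)^i[P_{\partial_id}]+\sum_{\text{proper}}(-1)^\rho[P_{d^0}]\times[P_{d^1}].
\end{equation}
For the first sign, note that $h_{i+1}-h_i\ge0$ is the $i$-th coordinate of an oriented chart of $H_d/\rr$. For the second, let $t^0,t^1$ be the translation coordinates of the floors and $o^0,o^1$ the orientations of $P_{d^0},P_{d^1}$. Then $t^1-t^0$ increases outwards, and
\[
dt^0\wedge o^0\wedge dt^1\wedge o^1=(-1)^{\dim d^0}dt^0\wedge d(t^1-t^0)\wedge o^0\wedge o^1,
\]
which gives \eqref{eq:rho}.

A \emph{block} of $d$ is an index obtained by keeping $\sigma$, a nonempty set of entries of $\kund$ and a nonempty set of entries of $\lund$. Its events are among those of $d$. A \emph{cut} of $d$ is a partition of the entries of $\kund$ into two nonempty sets such that either
\begin{enumerate}
\item[(i)] $m\le1$ and $\lund$ is vertical, or
\item[(ii)] $m=0$, all $l_q\le2$, and one of the two sets contains only entries equal to $1$.
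\end{enumerate}
We also call cuts the mirror images of these. A cut divides $d$ into two blocks $d',d''$, and divides both grids accordingly. An index is \emph{prime} if it has no cut.

A cut of $d$ induces a cut of each floor of any splitting, and of each block which it actually divides. It follows that repeated cutting always ends with the same \emph{prime blocks}. Indeed, a prime block produced by one sequence of cuts is never divided by another sequence, so it lies in a prime block of the latter, and conversely.

Moreover, if $e(d)\ge1$, summing over the prime blocks $d'$ which have events gives
\begin{equation}\label{eq:dims}
\sum\dim d'\le\dim d .
\end{equation}
To see this, consider one cut. In case (i), $\dim$ is additive if $m=1$ and $e$ is additive if $m=0$. In case (ii), one block has all the events of $d$, and the prime blocks of the other have at most one event each.

\subsection{Systems and their operations}

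\begin{defi}
Let $Y=(Y_v)$ be spaces indexed by the vertices of $K$. A \emph{system} on $Y$ consists of continuous families $\Phi_d(h)\colon Y^\In_d\to Y^\Out_d$, $h\in H_d$, equal to the identity when $e(d)=0$, and satisfying three conditions.
\begin{itemize}
\item \emph{Shrinking.} If $h_i=h_{i+1}$, then $\Phi_d(h)=\Phi_{\partial_id}(h)$.
\item \emph{Spacing.} There is $\Lambda_d>0$ such that $\Phi_d(h)=\Phi_{d^0}(h)\circ\Phi_{d^1}(h)$ for every proper splitting with $\min h(E^1)-\max h(E^0)\ge\Lambda_d$.
\item \emph{Product.} For every cut, $\Phi_d(h)=\Phi_{d'}(h)\times\Phi_{d''}(h)$.
\end{itemize}
On the right-hand sides, $h$ is restricted to the relevant events. A \emph{deformation} is a continuous family of systems $\Phi^s$, $s\in[0,1]$, with $\Lambda_d$ independent of $s$. A system is \emph{cellular} (resp.\ \emph{admissible}) if $\Phi_d(h)$ is $(\dim d)$-cellular (resp.\ $(\dim d)$-admissible) whenever $e(d)\ge1$.
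\end{defi}

A \emph{$K$-diagram of monoids} is a semisimplicial map $K\to\TopMon$. It carries a \emph{strict system} $\Phi_d(h)=\mu_d$. The map $\mu_d$ multiplies the rows in consecutive groups of $k_1,\dots,k_a$, applies the homomorphism from $\sigma_m$ to $\sigma_0$ to each entry, and repeats the $q$-th column $l_q$ times.

Systems can be built by induction on the number of events.

\begin{lemma}\label{lem:induction}
Let $e\ge1$, and let $\Phi_d$ be given, satisfying the three conditions, for $e(d)<e$.
\begin{enumerate}
\item If $e(d)=e$ and $\Lambda$ is large, the shrinking and spacing formulas define a continuous family over $B_d$.
\item For each prime $d$ with $e(d)=e$, choose such a $\Lambda$ and an extension of this family from $\partial Q_d$ to $Q_d$. For the other indices with $e$ events, take the product over the prime blocks. Then the three conditions hold for $e(d)\le e$.
\item If the families at prime indices are cellular or admissible, so are the others.
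\end{enumerate}
The same holds for deformations.
\end{lemma}

\begin{proof}
(1) Take $\Lambda$ larger than the constants of the finitely many indices obtained from $d$ by repeatedly taking inner faces and floors of proper splittings. We must compare the formulas where two of them apply. Two large gaps give three floors, and both formulas equal the triple composite. Two collisions of grafting levels give the same iterated face. If there is a collision and a large gap, the colliding levels lie in one floor, and both formulas equal the composite with that floor replaced by its face.

(2) The product condition holds by uniqueness of the prime blocks. If $d$ has a cut $(d',d'')$, then $m\le1$ and there is no shrinking condition. Spacing holds for $d'$ and $d''$ by induction on $ab$. Since the cut induces cuts of the floors, across a large gap we have
\[
\Phi_d=\Phi_{d'^0}\Phi_{d'^1}\times\Phi_{d''^0}\Phi_{d''^1}=\Phi_{d^0}\Phi_{d^1}.
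\]

(3) follows from \eqref{eq:dims}.
\end{proof}

Let $\Phi$ be a cellular system, $j=\dim d\ge0$, and $\Lambda$ large. Over $B_d$ the maps are $(j-1)$-cellular, so \eqref{eq:Fc} defines
\begin{equation}\label{eq:op}
\varphi_d=(\Phi_d)_{[P_d]} .
\end{equation}
By homotopy invariance, this does not depend on $\Lambda$, nor on the section $\min h=0$ of $H_d\to H_d/\rr$. For $e(d)=0$, let $\varphi_d$ be the differential.

\begin{prop}\label{prop:ops}
The operations of a cellular system on $Y$ define a semisimplicial map $K\to\fBialg$ with values $\Cell_*(Y_v)$.
\end{prop}

\begin{proof}
On the boundaries of the faces in \eqref{eq:bdry}, the maps are $(j-2)$-cellular, so \eqref{eq:Leibniz} applies. On the face of a proper splitting, the family is $\Phi_{d^0}(p^0)\Phi_{d^1}(p^1+t)$, with $p^0\in P_{d^0}$, $p^1\in P_{d^1}$ and $t=\max p^0+\Lambda$. Sliding $t$ to $0$ shows that it induces $\varphi_{d^0}\varphi_{d^1}$. Therefore
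\[
\partial\varphi_d-(-1)^j\varphi_d\partial=\sum_{i=1}^{m-1}(-1)^i\varphi_{\partial_id}+\sum_{\text{proper}}(-1)^\rho\varphi_{d^0}\varphi_{d^1}.
\]
The splittings with $E^0=\emptyset$ and $E^1=\emptyset$ have signs $-1$ and $(-1)^j$, so this is \eqref{eq:R}.

Consider (V). If one entry $k_i$ is at least $2$, then $\Phi_d$ is the product of $\Phi_{(\sigma,(k_i),\lund)}$ with an identity. If $n\ge2$ entries are, then all $\Phi_d(h)$ are $(e(d)-n)$-cellular, hence $(j-1)$-cellular, and $\varphi_d=0$.

In (D), the factor of $\Phi_d$ on the deleted row is a product of identities and of maps $\Phi_{(\sigma,(1),(2))}(t)$. These are $0$-cellular, and sliding their parameters $t$ to $0$ gives the relation.

In (W), place the grafting level at height $0$. The parameter space is then the oriented product $\rr^j=\prod_i\rr^{k_i-1}$, and $\Phi_d$ is the product family. It is $(j-1)$-cellular outside a compact ball. For large $\Lambda$, both $[P_d]$ and $\prod_i[P_{(\sigma,(k_i),\lund)}]$ represent the fundamental class of $\rr^j$ relative to the complement of this ball. This gives (W). The mirror relations have the same proofs.
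\end{proof}

\subsection{Comparison and transfer}

The mapping cylinder $\Cyl(\epsilon)=A\times[0,1]\cup_\epsilon G$ of a homomorphism $\epsilon\colon A\to G$, glued along $A\times\{1\}$, is a monoid, naturally in $\epsilon$:
\begin{equation}\label{eq:cyl}
(x,t)(x',t')=(xx',\max(t,t')),\qquad (x,t)g=\epsilon(x)g,\qquad g(x,t)=g\epsilon(x).
\end{equation}
Both $A=A\times\{0\}$ and $G$ are submonoids. In the inductions below we use the times $s_e=1-2^{-e-1}$.

\begin{prop}\label{prop:compare}
Let $A$ and $G$ be $K$-diagrams of monoids whose spaces are CW complexes. Let $\epsilon_v\colon A_v\to G_v$ be homomorphisms which commute with the diagrams and are homotopy equivalences. Suppose given, on each of $A$ and $G$, a deformation from the strict system to a cellular one. Then there are a semisimplicial map $Z\colon K\to\fBialg$ and expansions
\[
\Cell_*(G_v)\to Z_v\leftarrow\Cell_*(A_v)
\]
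which commute with all operations.
\end{prop}

Neither the products nor the homomorphisms are assumed to be cellular.

\begin{proof}
Choose a homotopy from $\epsilon_v$ to a cellular map $\epsilon'_v$. Use it to glue $A_v\times\Delta^2$ to $G_v$ along one side of the triangle, and call the result $Y_v$. The two other sides give subspaces $\Cyl(\epsilon_v)$ and $Y'_v=\Cyl(\epsilon'_v)$. Each is a strong deformation retract of $Y_v$, included by a closed cofibration. They share the ends $A_v$ and $G_v$, which are disjoint subcomplexes of the CW complex $Y'_v$.

Let $r_v\colon Y_v\to\Cyl(\epsilon_v)$ be a retraction. Then $x\cdot y=r_v(x)r_v(y)$ is an associative product on $Y_v$. To an edge from $v$ to $w$, associate the composite $Y_v\to\Cyl(\epsilon_v)\to\Cyl(\epsilon_w)\subset Y_w$. Since neither units nor identities have to be preserved, $Y$ is a $K$-diagram of monoids. Its strict system restricts to those of $A$ and $G$.

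Make the two given deformations constant for $s\ge s_0$. We construct a deformation $\Phi^s$ of the strict system of $Y$ which restricts to them, with the following property. For $s\ge s_{e(d)}$, the family $\Phi^s_d$ is independent of $s$, and if $e(d)\ge1$ it restricts to $(\dim d)$-cellular maps $Y'^{\,\In}_d\to Y'^{\,\Out}_d$. By Lemma~\ref{lem:induction}, it is enough to treat a prime index $d$ with $e$ events, assuming that those with fewer events have been treated.

Put $T=A^\In_d\sqcup G^\In_d\subset Y'^{\,\In}_d$. For large $\Lambda$, the deformation is consistently prescribed on
\[
W=\partial Q_d\times Y^\In_d\ \cup\ Q_d\times T .
\]
There it starts at $\mu_d$ and is constant for $s\ge s_{e-1}$. Since $W\subset Q_d\times Y^\In_d$ is a cofibration, it extends to a homotopy on $Q_d\times Y^\In_d$, for $s\le s_{e-1}$, starting at $\mu_d$. Let $F$ be its final value.

On $\partial Q_d\times Y'^{\,\In}_d\cup Q_d\times T$, the family $F$ has values in $Y'^{\,\Out}_d$ and is $(\dim d)$-cellular. Keeping this subspace fixed, deform $F$ on $Q_d\times Y'^{\,\In}_d$ in two steps: first by the deformation retraction onto $Y'^{\,\Out}_d$, then by Lemma~\ref{lem:compress}. Extend this homotopy by the constant one on $W$, and then along the cofibration
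\[
\partial Q_d\times Y^\In_d\cup Q_d\times Y'^{\,\In}_d\ \subset\ Q_d\times Y^\In_d .
\]
Running it during $[s_{e-1},s_e]$ completes the induction.

The system $\Phi^1$ restricts to a cellular system on $Y'$. Let $Z_v=\Cell_*(Y'_v)$, with the operations of Proposition~\ref{prop:ops}. The inclusions of $A_v$ and $G_v$ in $Y'_v$ are homotopy equivalences and commute with all $\Phi^1_d(h)$. They induce the required expansions.
\end{proof}

In this proof each $\Phi^1_d(h)$ is homotopic to $\mu_d$. So all three complexes are graded by $\pi_0(G_v)$, the expansions preserve this grading, and $\varphi_d$ acts on it as $\mu_d$ does.

\begin{prop}\label{prop:transfer}
Let $K$ consist of one vertex. Let $A$ be a CW complex with a cellular system, and $X\to A$ a homotopy equivalence from a CW complex. Then $\Cell_*(X)$ has an $f$-bialgebra structure which is equivalent in $\fBialg$ to $\Cell_*(A)$, by an equivalence lifting the chain homotopy class of this map.
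\end{prop}

\begin{proof}
Let $Y$ be the mapping cylinder of a cellular approximation. We construct a cellular system on $Y$ which extends that of $A$ and preserves $X$. For a prime index $d$, the family is prescribed on $W=\partial Q_d\times Y^\In_d\cup Q_d\times A^\In_d$. This is a retract of $Q_d\times Y^\In_d$, so the family extends.

The subcomplex $X^\Out_d$ is a strong deformation retract of $Y^\Out_d$. Using this and Lemma~\ref{lem:compress}, deform the restriction to $Q_d\times X^\In_d$, relative to $\partial Q_d\times X^\In_d$, to a family of $(\dim d)$-cellular maps into $X^\Out_d$. Extend this homotopy to $Q_d\times Y^\In_d$ relative to $W$. Then apply Lemma~\ref{lem:compress} with $T=A^\In_d\sqcup X^\In_d$. By Lemma~\ref{lem:induction} this completes the induction.

The inclusions of $X$ and $A$ in $Y$ induce strict morphisms which are expansions, and Lemma~\ref{lem:inverse} applies.
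\end{proof}

\section{Flowgraphs and singular chains as systems}\label{sec:two}

\subsection{Making admissible systems cellular}

Let the $X_v$ be closed manifolds with Morse data. A system on $X$ is \emph{equivariant} if
\[
\Phi_d(h+t)=\phi^t\circ\Phi_d(h)\circ\phi^{-t}\qquad\text{for all }t\in\rr .
\]
Admissibility is not additive under composition, but it becomes so when a long flow is inserted. This is what the next lemma exploits.

\begin{lemma}\label{lem:ends}
Suppose that a deformation through equivariant admissible systems is defined on the indices with fewer events than $d$. For large $\Lambda$, the maps which it prescribes over $B_d$ are all $(\dim d-1)$-admissible.
\end{lemma}

\begin{proof}
Consider first a compact family of $j$-admissible maps $F\colon X\to Y$ between closed manifolds, and a compact set $C\subset X^{[k]}$. Since $Y^{[k+j]}$ is open, the whole family maps some compact neighborhood of $X^{(k)}$ into a compact set $C'\subset Y^{[k+j]}$. By Lemma~\ref{lem:Morse}(1),
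\begin{equation}\label{eq:long}
F\phi^t(C)\subset C'\quad\text{for all $F$ in the family and all large $t$.}
\end{equation}

The lemma is clear where two grafting levels coincide. If it fails, there is thus a sequence of counterexamples $(s_n,h_n)$ whose largest gap tends to infinity. After taking a subsequence, the ordering of the heights is constant, and each gap is bounded or tends to infinity. The unbounded gaps divide $d$ into floors $d^0,\dots,d^r$, with $r\ge1$. Let $t_i$ be the lowest height of the $i$-th floor. By spacing and equivariance, for large $n$ the prescribed map is
\[
\phi^{t_0}F_0\,\phi^{t_1-t_0}F_1\cdots\phi^{t_r-t_{r-1}}F_r\,\phi^{-t_r}.
\]
Here $F_i$ stays in a compact family of $(\dim d^i)$-admissible maps, and $t_{i+1}-t_i\to+\infty$. The two outer flows preserve the filtrations. Applying \eqref{eq:long} repeatedly, the composite is $j$-admissible for large $n$, with $j=\sum\dim d^i=\dim d-r$. This is a contradiction.
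\end{proof}

So formula \eqref{eq:op} defines operations for any equivariant admissible system. They are constant along deformations through such systems.

\begin{prop}\label{prop:cellular}
An equivariant admissible system can be deformed to a cellular system with the same operations.
\end{prop}

\begin{proof}
We construct a deformation through equivariant admissible systems, with $\Phi^s_d$ cellular and independent of $s$ for $s\ge s_{e(d)}$. Let $d$ be prime with $e$ events, and $j=\dim d$. Take $\Lambda$ as in Lemmas~\ref{lem:induction} and~\ref{lem:ends}, and larger than the constant $\Lambda_d$ of the given system.

The family is prescribed, and $j$-admissible, over $\{0\}\times P_d\cup[0,s_{e-1}]\times\partial P_d$. Extend it over $[0,s_{e-1}]\times P_d$ by composing with a retraction. At time $s_{e-1}$ it is $j$-cellular over $\partial P_d$. During $[s_{e-1},s_e]$, apply the admissible case of Lemma~\ref{lem:compress}, with $T=\emptyset$. Finally, extend from $P_d$ to $Q_d$ by equivariance. This agrees with the family prescribed over $B_d$, which is equivariant. Since the flow preserves both filtrations, the induction goes through.
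\end{proof}

\subsection{Flowgraphs}

Let $K$ be the nerve of $\LieMon$, and fix a coherent choice of perturbations. We recall what we need from \cite[Sec.~6.2 and~7.1]{Caz}.

A height function $h\in H_d$ determines an ascending and a descending forest. Their fiber product over the height axis is a graph. A perturbation attaches a vector field to each point of this graph, on the monoid corresponding to its position among the grafting levels. It depends only on $h$ modulo translation, and it is smooth over each closed chamber where the ordering of the heights is fixed. The vector fields have the following properties.
\begin{enumerate}
\item[(P1)] They equal the fixed pseudo-gradients at heights at distance at least $1$ from all events.
\item[(P2)] When $h_i=h_{i+1}$, they are those of $\partial_id$.
\item[(P3)] On the two sides of a large gap, they are those of the two floors.
\item[(P4)] For every cut, they are those of the two blocks.
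\end{enumerate}
These follow from the breaking, shrinking and spacing conditions of \cite{Caz}, together with the deletion condition and condition W for (P4). No graphs are used there when $m=0$, one multi-index is vertical and the other has several entries at least $2$; the operation is then defined to be zero. For these indices we define the vector fields from the prime blocks, as the spacing condition of \cite{Caz} does.

Let $\Read^T_{T'}(h)$ be the map obtained by going down the graph from height $T$ to height $T'$. It follows the vector fields along the edges, multiplies at ascending vertices, applies the diagonal at descending vertices, and applies the homomorphisms at grafting levels. For $T\ge1+\max|h|$, put
\begin{equation}\label{eq:flow}
\Phi_d(h)=\phi^{-T}\circ\Read^T_{-T}(h)\circ\phi^{-T}.
\end{equation}
By (P1), this does not depend on $T$. The moduli space of flowgraphs from $x$ to $y$ is
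\[
\mathcal M_d(x,y)=\{(h,p)\in H_d\times U_x:\ \min h=0,\ \Phi_d(h)(p)\in S_y\}.
\]
It is oriented as a preimage of $S_y$. The map used in \cite{Caz} differs from \eqref{eq:flow} by flows on both sides, which changes neither this space nor its orientation. Regularity of the perturbations gives:
\begin{enumerate}
\item[(P5)] For the indices used in \cite{Caz}, $\mathcal M_d(x,y)$ is empty if $\ind y>\ind x+\dim d$. In case of equality it is finite and transversely cut out, and its signed count is the coefficient of $y$ in $\varphi_d(x)$.
\end{enumerate}

\begin{prop}\label{prop:flow}
The strict system of $\LieMon$ can be deformed to a cellular system whose operations are those of $CM_*$.
\end{prop}

\begin{proof}
The family \eqref{eq:flow} is continuous over each closed chamber. The formulas agree on the walls, because events at the same height are separated by no flow and their composite is a map $\mu$, whatever their order. Shifting $h$ by $t$ replaces $\Read^T_{-T}$ by $\Read^{T-t}_{-T-t}$, which gives equivariance.

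Properties (P2) and (P4) give the shrinking and product conditions. If $T'$ is the middle of a large gap, (P1) and (P3) give
\[
\Read^T_{-T}(h)=\Read^{T'}_{-T}(h|_{E^0})\circ\Read^T_{T'}(h|_{E^1})
=\Read^T_{-T}(h|_{E^0})\circ\phi^{-2T}\circ\Read^T_{-T}(h|_{E^1}),
\]
which is the spacing condition. So $\Phi$ is an equivariant system. The same arguments apply after multiplying all vector fields, including the pseudo-gradients, by $s\in[0,1]$. This gives a deformation from the strict system to $\Phi$.

By (P5) and Lemma~\ref{lem:induction}(3), $\Phi$ is admissible. By Lemma~\ref{lem:ends}, the zero-dimensional moduli spaces lie over $P_d\setminus\partial P_d$ for large $\Lambda$. By Lemma~\ref{lem:Morse}(3) and (P5), the operations \eqref{eq:op} are therefore those of $CM_*$ at the indices used in \cite{Caz}. Now apply Proposition~\ref{prop:cellular} and concatenate the two deformations. At the remaining indices both operations vanish, by (V).
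\end{proof}

\subsection{Singular chains}

For a topological monoid $G$, let $A(G)=|\Sing G|$. Since realization preserves products, $A(G)$ is a monoid, and the counit $A(G)\to G$ is a natural homomorphism and a weak equivalence. Its cellular complex is $C_*(G)$.

\begin{prop}\label{prop:AW}
For any $K$-diagram of monoids $G$, the strict system of $A(G)$ can be deformed to a cellular system whose operations are those of the $dg$ bialgebras $C_*(G_v)$ and their strict morphisms.
\end{prop}

\begin{proof}
Write $\Delta^n=\{0\le t_1\le\dots\le t_n\le1\}$, where $t_i$ is the sum of the first $i$ barycentric coordinates. A nondecreasing surjection $u\colon[0,1]\to[0,1]$, applied to each $t_i$, commutes with cofaces and codegeneracies. So it acts naturally on realizations of simplicial sets. By naturality it acts diagonally on products, hence by homomorphisms on $A(G)$.

For an increasing affine embedding $\iota\colon[0,1]\to[0,1]$, let $u_\iota$ be its nondecreasing left inverse. Then $u_{\iota\iota'}=u_{\iota'}u_\iota$. For $s\in[0,1]$, put
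\[
\iota^s_-(t)=(1-s/2)\,t,\qquad\iota^s_+(t)=s/2+(1-s/2)\,t .
\]
Distinct heights $h$ on $\Ver(\lund)$ determine a planar binary forest: the highest vertex of each tree is its root vertex, and one continues recursively on each side. The path from the root to a leaf $q$ is a sequence of left and right turns $\eta_1,\dots,\eta_n\in\{-,+\}$. Let $\iota^s_q(h)=\iota^s_{\eta_1}\circ\dots\circ\iota^s_{\eta_n}$. For arbitrary $h$, define
\[
\bar\iota^{\,s}_q(h)=\int_{[0,1]^{\Ver(\lund)}}\iota^s_q(h+\xi)\,d\xi .
\]
This is an increasing affine embedding, continuous in $(s,h)$. Let $\Phi^s_d(h)$ be $\mu_d$ followed by the action of $u_{\bar\iota^{\,s}_q(h)}$ on the $q$-th output column, for each $q$. Then $\Phi^0$ is the strict system.

The embedding $\bar\iota^{\,s}_q$ depends only on the heights in the tree containing $q$. This gives the shrinking and product conditions. Suppose that two floors are separated by a gap of at least $2$, and that $q$ lies under the leaf $p$ of $\lund^1$. For almost every $\xi$, the embedding of $q$ in $\lund$ is the composite of that of $p$ in $\lund^1$ and that of $q$ in $\lund^0$. The two factors depend on disjoint sets of coordinates of $\xi$, and composition of affine maps is affine in each factor. Hence
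\[
\bar\iota^{\,s}_q(h)=\bar\iota^{\,s}_p(h|_{E^1})\circ\bar\iota^{\,s}_q(h|_{E^0}).
\]
Since the maps $u$ commute with products and homomorphisms, the spacing condition follows.

Now let $s=1$. For the leaves $q$ of one tree, the images of the $\iota^1_q$ are consecutive intervals covering $[0,1]$. This is a linear condition on the endpoints, so it also holds for the $\bar\iota^{\,1}_q$. The $q$-th map sends $(t_1,\dots,t_n)$ into a face whose dimension is at most the number of $t_i$ interior to the $q$-th interval. These numbers add up to at most $n$. The product of $A(G)$ and the homomorphisms are also cellular. So every $\Phi^1_d(h)$ is $0$-cellular. Thus $\Phi^1$ is a cellular system, and $\varphi_d=0$ when $e(d)\ge2$.

It remains to consider one event. A grafting level gives tensor powers of the induced chain map. A vertex of $\kund$ gives the Pontryagin product, since $\Delta^p\times\Delta^{p'}$ is triangulated by shuffles. A vertex of $\lund$ gives the map with components $\min(2t_i,1)$ and $\max(2t_i-1,0)$. This sends the region $t_p\le1/2\le t_{p+1}$ of $\Delta^n$ onto the product of the front $p$-face and the back $(n-p)$-face, by an orientation preserving affine bijection. So it induces the Alexander--Whitney coproduct.
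\end{proof}

\section{Comparison and extension of the functors}\label{sec:proofs}

\subsection{Proof of the Theorems}

\begin{proof}[Proof of Theorem~\ref{th:A}]
Give each $G\in\LieMon$ its decomposition into unstable cells. The counit $A(G)\to G$ is a weak equivalence of CW complexes, hence a homotopy equivalence. Propositions~\ref{prop:flow} and~\ref{prop:AW} provide the two deformations required by Proposition~\ref{prop:compare}, which gives (1). Lemma~\ref{lem:zigzag} then gives (2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:B}]
Let $\epsilon\colon G\to G'$ be a weak equivalence of monoids. The inclusions of $G$ and $G'$ in the monoid $\Cyl(\epsilon)$ of \eqref{eq:cyl} induce expansions on singular chains. By Lemma~\ref{lem:inverse} these are equivalences in $\fBialg$. The projection $\Cyl(\epsilon)\to G'$ is a homomorphism which restricts to $\id$ on $G'$ and to $\epsilon$ on $G$. So $C_*(\epsilon)$ is an equivalence. Hence $C_*$ extends to $\Mon$, and we obtain an $\infty$-functor
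\[
F\colon\MorseMon\to\fBialg,\qquad(X,G)\mapsto C_*(G).
\]

For a Morse monoid $(X,G)$, the weak equivalence $X^{\rm cw}\to G$ lifts up to homotopy to a homotopy equivalence $X^{\rm cw}\to A(G)$. By Propositions~\ref{prop:AW} and~\ref{prop:transfer}, $CM_*(X)$ has an $f$-bialgebra structure equivalent to $F(X,G)$. Applying (I2) to the set of vertices gives an $\infty$-functor with these values, equivalent to $F$.

Given a coherent choice of perturbations, apply (I2) instead to the union of $\LieMon$ and the remaining vertices. On $\LieMon$ use the $\infty$-functor of \cite{Caz}, which is equivalent to the restriction of $F$ by Theorem~\ref{th:A}.

In both cases the identification $CM_*(X)\simeq C_*(G)$ is induced, up to chain homotopy, by $X^{\rm cw}\simeq A(G)$. Every morphism of $\Mon$ is homotopic to a composite of homomorphisms and inverses of weak equivalences. So the chain map underlying its image is homotopic to the pushforward, that is, to the map induced by a cellular approximation $X^{\rm cw}\to X'^{\,\rm cw}$.
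\end{proof}

\subsection{Proof of the Corollaries}

\begin{proof}[Proof of Corollary~\ref{cor:Man}]
The first claim holds because $C_*$ involves no choice. In \cite{Caz}, the functor on $\Man$ is obtained by embedding $X$ naturally as a union of components of a compact Lie monoid, and keeping the operations with $\kund=(1)$ on the summand $CM_*(X)$. The zigzag of Theorem~\ref{th:A} is graded by components, so it restricts to these summands. The proofs of Lemmas~\ref{lem:inverse} and~\ref{lem:zigzag} apply unchanged when $\kund=(1)$ is imposed throughout.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:finite}]
Suppose $F$ is such a functor, and let $G=PU(3)$ act on itself by conjugation. Each element of $G$ lies in a torus and so has roots of all orders. Hence the abstract group $G$ has no nontrivial finite quotient. Since the groups $GL_n(\zz)$ are residually finite, $G$ acts trivially on $F(G)$.

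Let $\Gamma\subset G$ be the group of order $3$ generated by the class of $\mathrm{diag}(1,1,e^{2\pi i/3})$. By Theorem~\ref{th:A}, $F(G)$ and $C_*(G)$ are equivalent as diagrams indexed by $\Gamma$. So their homotopy orbits are equivalent, and
\[
H^\Gamma_k(G;\mathbb F_3)\cong H_k(B\Gamma\times G;\mathbb F_3)\qquad\text{for all }k.
\]
The fixed set of $\Gamma$ is its centralizer, which is isomorphic to $U(2)$. By the localization theorem \cite{Bor}, for large $k$ the left-hand side is $H_k(B\Gamma\times U(2);\mathbb F_3)$, of dimension $4$. The right-hand side then has the dimension of $H_*(G;\mathbb F_3)$. This exceeds $4$, since the rational Betti numbers of $G$ add up to $4$ and $H_1(G;\zz)=\zz/3$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:comp}]
As in \cite{Caz}, we encode the data in one compact Lie monoid
\[
N=G_0\sqcup G_1\sqcup G_2\sqcup X_{01}\sqcup X_{12}\sqcup X_{02}\sqcup\{pt\},
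\]
in which all products not already defined are $pt$. The operations with $a=1$ and $\lund=(1)$ make $CM_*(N)$ an $A_\infty$-algebra \cite[Prop.~3.5]{CHM}, graded by these seven pieces. Consider the operations with one input in $CM_*(X_{01})$, one in $CM_*(X_{12})$, and output in $CM_*(X_{02})$. Their $A_\infty$-relations say that they form a morphism of bimodules as in the statement.

The same construction applies to $Z(N)$ and $C_*(N)$. The expansions of Theorem~\ref{th:A} are strict and graded, so they commute with these three morphisms. They induce quasi-isomorphisms of bar complexes, by the filtration by word length. It is therefore enough to consider singular chains. By the Eilenberg--Zilber theorem, their bar complex computes the homology of the realization of the semisimplicial space $X_{01}\times G_1^\bullet\times X_{12}$. This is the homotopy quotient by $G_1$, and the morphism is induced by its map to $X_{02}$.
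\end{proof}

\section{Relation with the expected categorification}\label{sec:cat}

In \cite[Sec.~8]{Caz}, Cazassus proposes that the Morse functor should extend to a partial $(\infty,2)$-functor. Its source has compact Lie groups as objects, manifolds with two actions as $1$-morphisms, composed by taking quotients, and correspondences as $2$-morphisms. Corollary~\ref{cor:comp} proves the compatibility with composition of $1$-morphisms that such a functor requires, at the level of $A_\infty$-bimodules. We have not constructed the $(\infty,2)$-functor itself. That would require a relative tensor product of bimodules over $f$-bialgebras which keeps the coproducts, and a treatment of correspondences.

\end{document}
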